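\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{deftn}[theo]{Definition}
\newcommand{\dual}[1]{{}^{\vee}#1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\mic}{\mathrm{mic}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\SL}{\mathrm{SL}(2,\C)}

\title{Euler obstructions, micro-packets and Adams--Johnson packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arancibia Robert described the characteristic cycle of a geometrically induced sheaf. He deduced
that, at regular dominant infinitesimal character, micro-packets are compatible with cohomological
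induction, and hence that Adams--Johnson packets are Adams--Barbasch--Vogan packets. We give short
proofs of these three theorems. Sheaves are replaced by integer valued functions, so that parameters
need only be compared at the level of $L$-packets. The only microlocal tool is Kashiwara's index formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over $\R$. Arthur's conjectures \cite{Art} attach a finite
set of representations to each parameter $\psi:W_\R\times\SL\to\dual G^\Gamma$. Adams, Barbasch and
Vogan \cite{ABV} defined such a set $\Pi^{\mathrm{ABV}}_\psi$ for every $\psi$, as a special case of
the micro-packet of a Langlands parameter. Their definition uses characteristic cycles of perverse
sheaves. For the parameters related to $(\mathfrak g,K)$-cohomology, Adams and Johnson \cite{AJ} had
already constructed a set $\Pi^{\mathrm{AJ}}_\psi$ by cohomological induction from characters of a Levi
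subgroup $L$. Arancibia Robert \cite{AR} proved that
\[
\Pi^{\mathrm{ABV}}_\psi=\Pi^{\mathrm{AJ}}_\psi .
\]
He obtained this from a formula for the characteristic cycle of a geometrically induced sheaf, by way
of a theorem expressing micro-packets of $G$ in terms of those of $L$. In this article we give new
proofs of the formula (Theorem \ref{theo:cc}), of the theorem on micro-packets (Theorem
\ref{theo:mic}) and of the equality above (Corollary \ref{cor:AJ}).

Let us describe the argument. For a point $x$ of the variety $X$ of geometric parameters, let $M_x$ be
the sum of the standard modules in the $L$-packet of $x$. An irreducible representation $\pi$ defines
a function on $X$, the multiplicity
\[
f_\pi(x)=[M_x:\pi].
\]
Up to sign, the microlocal multiplicities of $\pi$ are the coefficients of $f_\pi$ in the basis of
local Euler obstructions. Now the variety of parameters of $L$ is the fibre of an equivariant map out
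of $X$ over a point with open orbit, and Euler obstructions restrict to Euler obstructions on such a
fibre. Cohomological induction $\mathscr R$ preserves standard modules and irreducible modules, so the
restriction of $f_\pi$ to the fibre is $f_{\pi_L}$ if $\pi=\mathscr R\pi_L$, and zero otherwise. This
proves the theorem on micro-packets. The same property of Euler obstructions, applied to the flag
variety, gives the formula for characteristic cycles.

Several steps of \cite{AR} thus become unnecessary: the compactifications and the limits of cycles of
Schmid and Vilonen, localization and parabolic induction for the dual group, the study of orbit
closures through composition series, the comparison of character matrices, and the extension of
Chapter 27 \cite{ABV} to essentially unipotent parameters. From representation theory we quote the
Langlands classification, the multiplicity formula (\ref{eq:KLV}), the basic properties (R1) and (R2)
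of cohomological induction, and the micro-packet of the trivial representation. All of these are also
quoted in \cite{AR}.

The paper is organized as follows. Section 2 contains the lemma on Euler obstructions and the formula
for characteristic cycles. Section 3 puts the Langlands correspondence in the form we need, and
Section 4 proves the results on packets.

We close with the related literature. Adams, Ionov, Mason-Brown and Vogan \cite{AIMV} recently related
the packet of an arbitrary Arthur parameter to a unipotent packet of a Levi subgroup; see also Yang
\cite{Yang}. Their first step is the good range case, where they obtain a bijection of packets
(Remark 4.5.2 \cite{AIMV}, recalled in Section 2.2 \cite{Yang}). This gives another route to Corollary
\ref{cor:AJ}, and we claim no priority for the comparison of $G$ and $L$ in the good range. They prove
finer identities, which involve component groups, and so they work with the refined correspondence,
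with canonical covers and with compatible Whittaker data. We need no covers of $L$ and no Whittaker
data, and we never match local systems for $G$ with local systems for $L$. Barchini, Somberg and Trapa
(Proposition 2.4 and Corollary 2.5 \cite{BST}) used normal slices to compute characteristic cycles of
cohomologically induced modules; Lemma \ref{lem:slice} is their idea, expressed with functions. The
duality between stable characters and constructible functions, and its combination with the index
formula, come from \cite{ABV}, where they give the stability of micro-packets. Ciubotaru and Okada
\cite{CO} use this duality for $p$-adic groups, with restriction of functions dual to induction.

\section{Geometric induction}

In this section we translate characteristic cycles into functions and compute the effect of geometric
induction.

Let a complex algebraic group $H$ act on a variety $X$ with finitely many orbits. For an orbit $S$, let
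$\Eu_S$ be MacPherson's \textbf{local Euler obstruction} of $\overline S$, extended by zero to $X$. The
Euler obstruction of a variety at a point depends only on the analytic germ, is equal to $1$ at smooth
points, and does not change when the variety is multiplied by a manifold (Section 3 \cite{Mac}). By
triangularity, every invariant function $f:X\to\Z$ has a unique expansion
\[
f=\sum_S m_S(f)\,\Eu_S,\qquad m_S(f)\in\Z .
\]
If $f$ vanishes outside a closed invariant set, only the orbits in that set occur.

Suppose that $X$ is smooth. For an equivariant constructible complex $\mathcal F$, write
$CC(\mathcal F)=\sum_S\chi^{\mic}_S(\mathcal F)[\overline{T^*_SX}]$. As in \cite{ABV}, the
multiplicities are non-negative when $\mathcal F$ is perverse. Let $\chi_{\mathcal F}(x)$ be the Euler
characteristic of the stalk at $x$. Kashiwara's index formula \cite{BDK} states that
\begin{equation}\label{eq:index}
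\chi^{\mic}_S(\mathcal F)=(-1)^{\dim S}\,m_S(\chi_{\mathcal F}).
\end{equation}

\begin{lem}\label{lem:slice}
Let $p:X\to E$ be an $H$-equivariant morphism and let $b\in E$. Put $X'=p^{-1}(b)$ and $Y=H\cdot X'$,
so that $S'\mapsto H\cdot S'$ is a bijection from the orbits of the stabilizer $H_b$ in $X'$ to the
orbits of $H$ in $Y$. Let $Z$ be a closed invariant set, disjoint from $Y$, such that $Y\cup Z$ is
closed. If an invariant function $f$ vanishes outside $Y\cup Z$, then
\[
f=\sum_{S'\subset X'}m_{S'}(f|_{X'})\,\Eu_{H\cdot S'}+\sum_{S\subset Z}m_S(f)\,\Eu_S .
\]
\end{lem}

\begin{proof}
Choose an analytic section $s:V\to H$ of $H\to H\cdot b$ on a neighbourhood $V$ of $b$ in $H\cdot b$,
with $s(b)=1$. The map $(v,x)\mapsto s(v)x$ identifies $V\times X'$ with the open subset $p^{-1}(V)$ of
$Y$, and $V\times S'$ with $p^{-1}(V)\cap H\cdot S'$. Since $Y$ is open in the closed set $Y\cup Z$, the
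germ of $\overline{H\cdot S'}$ at a point of $X'$ is that of $V\times\overline{S'}$. Hence
$\Eu_{H\cdot S'}|_{X'}=\Eu_{S'}$. The difference between $f$ and the first sum therefore vanishes on
$X'$, and so on $Y$. It also vanishes outside $Y\cup Z$. It is thus a combination of the $\Eu_S$ with
$S\subset Z$.
\end{proof}

From now on $G$ denotes a connected reductive complex group. Fix for this section a real form with
Cartan involution $\theta$, and put $K=G^\theta$. Let $Q=LU$ be a parabolic subgroup which is either
real or $\theta$-stable, with $L$ real and $\theta$-stable, and put $K_L=K\cap L$. Then
\[
K\cap Q=K_L\ltimes(K\cap U).
\]
Indeed, $K\cap Q\subset Q\cap\theta Q=L$ in the first case, and $\theta$ preserves $L$ and $U$ in the
second. We regard the flag variety $X_L$ of $L$ as the fibre over the base point of $p:X_G\to G/Q$.
Put $Y=K\cdot X_L$ and $c=\dim K/(K\cap Q)$. The set $Y$ is the preimage of an orbit, so it is
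locally closed.

For $\mathcal F\in D^b_c(X_L,K_L)$, let $\widetilde{\mathcal F}$ be the complex on $K\times_{K_L}X_L$
which has the same inverse image as $\mathcal F$ on $K\times X_L$. Let $a:K\times_{K_L}X_L\to X_G$ be
the action map. The \textbf{geometric induction} of $\mathcal F$ is
\[
I^G_L\mathcal F=Ra_*\widetilde{\mathcal F}[c].
\]
This is the functor of \cite{AR}, with the perverse normalization made explicit. Omitting the shift
multiplies its characteristic cycle by $(-1)^c$.

\begin{theo}\label{theo:cc}
For every $\mathcal F\in D^b_c(X_L,K_L)$,
\[
CC(I^G_L\mathcal F)=\sum_{K_L\text{-orbits }S_L\subset X_L}\chi^{\mic}_{S_L}(\mathcal F)\,
[\overline{T^*_{K\cdot S_L}X_G}]
+\sum_{K\text{-orbits }S\subset\overline Y-Y}\chi^{\mic}_S(I^G_L\mathcal F)\,[\overline{T^*_SX_G}].
\]
\end{theo}

\begin{proof}
Take a section $s:V\to K$ as in the previous proof. The map $(v,u,x)\mapsto[s(v)u,x]$ identifies
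$V\times(K\cap U)\times X_L$ with $a^{-1}(p^{-1}(V))$. In these coordinates $a$ is the projection to
$V\times X_L$, and $\widetilde{\mathcal F}$ is the inverse image of $\mathcal F$. The unipotent group
$K\cap U$ is an affine space, so $Ra_*\widetilde{\mathcal F}$ has stalk $\mathcal F_x$ at each
$x\in X_L$. Its stalks vanish outside $\overline Y$. Since $U$ acts trivially on $X_L$, the groups
$K\cap Q$ and $K_L$ have the same orbits there. Now apply Lemma \ref{lem:slice} to
$f=\chi_{I^G_L\mathcal F}$, with $Z=\overline Y-Y$ and $f|_{X_L}=(-1)^c\chi_{\mathcal F}$. The result
follows from (\ref{eq:index}), because $\dim K\cdot S_L=\dim S_L+c$.
\end{proof}

\section{The Langlands correspondence}

In this section we fix notation and list the standard modules in an $L$-packet with regular
infinitesimal character.

Let $G^\Gamma$ be an extended group for an inner class of real forms of $G$ (Definition 2.13
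\cite{ABV}). A \textbf{strong real form} is an element $\delta\in G^\Gamma-G$ whose square is central
of finite order. Its centralizer in $G$ is the real group $G(\R,\delta)$. By a representation we mean
a representation of some $G(\R,\delta)$, taken together with $\delta$ up to conjugation by $G$.

Fix a maximal torus and a Borel subgroup $T\subset B$, with positive roots $\Delta^+$ and Weyl group
$W$. Let $\dual G^\Gamma=\dual G\rtimes\{1,\dual\delta\}$ be the $L$-group, where $\dual\delta$
preserves a pinning and acts on $X_*(T)=X^*(\dual T)$ by $\theta_0$. The roots of $G$ are cocharacters
of $\dual T$. The pinning defines the Tits section $\n$ from $W$ to the normalizer of $\dual T$
(Section 9.3 \cite{Spr}). It commutes with $\theta_0$, it is multiplicative when lengths add, and
$\n(s_\alpha)^2=\alpha(-1)$ for simple $\alpha$. We write
\[
\Delta(w)=\{\alpha\in\Delta^+:w^{-1}\alpha<0\},\qquad e(\lambda)=\exp(2\pi i\lambda),\qquad
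k_+=\max(k,0).
\]

Fix a regular element $\lambda\in\dual{\mathfrak t}=\mathfrak t^*$. Let $P_\lambda$ be the connected
subgroup of $\dual G$ whose Lie algebra is the sum of the eigenspaces of $\mathrm{ad}\,\lambda$ for the
eigenvalues $0,1,2,\dots$ The variety of \textbf{geometric parameters} (Chapter 6 \cite{ABV}) is
\[
X(G,\lambda)=\{(y,gP_\lambda)\in\dual G\,\dual\delta\times\dual G/P_\lambda:\ y^2=g\,e(\lambda)g^{-1}\}.
\]
It is smooth, and $\dual G$ acts on it with finitely many orbits. Write
$W_\R=\C^\times\cup j\C^\times$. A Langlands parameter with infinitesimal character $\lambda$ is
conjugate to one with $\varphi(z)=z^\lambda\bar z^{\lambda'}$. As $\lambda$ is regular, $\varphi(j)$
then normalizes $\dual T$, so that
\begin{equation}\label{eq:phi}
\varphi(z)=z^\lambda\bar z^{\tau\lambda},\qquad \varphi(j)=t\,\n(w)\,\dual\delta,\qquad
\text{with } t\in\dual T,\ w\in W,\ \tau=w\theta_0 .
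\end{equation}
Let $S_\varphi$ be the orbit of $x_\varphi=(\exp(\pi i\lambda)\varphi(j),P_\lambda)$. The map
$\varphi\mapsto S_\varphi$ is a bijection from conjugacy classes of such parameters to orbits
(Proposition 6.17 \cite{ABV}).

Every irreducible representation $\pi$ is the Langlands quotient of a standard module $M(\pi)$. We
regard standard modules as elements of the Grothendieck group, of which they form a basis. We label
them by regular characters, as in Section 6.6 \cite{V81}. Thus suppose that $\delta$ normalizes $T$.
Let $A$ be the maximal split subtorus of $T$, and $G_A$ its centralizer. The module
$M(\delta,\gamma,\lambda)$ is parabolically induced from a relative discrete series of $G_A(\R)$ with
Harish-Chandra parameter $\lambda$. The character $\gamma$ of $T(\R)$ records the highest weight of the
lowest $K$-type of this discrete series, and agrees with its central character on $A(\R)$. The
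differential of $\gamma$ is determined by $\delta$ and $\lambda$. Since $T(\R)=T(\R)^0A(\R)$, the
character $\gamma$ is then determined by the signs $\gamma(a(-1))$, $a\in X_*(A)$.

We recall Langlands' construction of $L$-packets (Section 3 \cite{Lan}; Sections 10.1, 10.5 and 11.3
\cite{Bor}). Suppose that $\varphi$ is a discrete parameter of the $L$-group $\dual G_1^\Gamma$ of a
standard Levi subgroup $G_1$. At regular infinitesimal character, the standard modules of $\Pi_\varphi$
are those parabolically induced from the relative discrete series of the real forms of $G_1$ having
the infinitesimal and central characters defined by $\varphi$. A central cocharacter $a$ of $G_1$
defined over $\R$ is a character of $\dual G_1^\Gamma$ trivial on $\dual\delta$, and the central
character takes the value $a(\varphi(j))$ at $a(-1)$.

The next lemma restates this without asking that the Levi subgroup be standard. It is in the spirit
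of \cite{AV}, and its sign is of the kind studied in Section 2 \cite{LS}. If $\delta$ normalizes $T$,
we let it act on $X_*(T)$ by $(\delta a)(z)=\delta a(\bar z)\delta^{-1}$. Let $D_\tau(G)$ be the set
of strong real forms that normalize $T$ and act by $\tau$. For these, $X_*(A)=X_*(T)^\tau$.

\begin{lem}\label{lem:packet}
Let $\varphi$ be as in \textup{(\ref{eq:phi})}. The standard modules of $\Pi_\varphi$ are in bijection
with the $T$-conjugacy classes in $D_\tau(G)$. The one attached to $\delta$ is
$M(\delta,\gamma,\lambda)$, where
\begin{equation}\label{eq:sign}
\gamma(a(-1))=a(t)\prod_{\alpha\in\Delta(w)}(-1)^{\langle\alpha,a\rangle_+}
\qquad\text{for all } a\in X_*(T)^\tau .
\end{equation}
\end{lem}

\begin{proof}
Fix $a$, and let $V$ be the irreducible $\dual G$-module with extremal weight $a$. Its highest weight
$a^+$ is fixed by $\theta_0$. Extend $V$ to $\dual G^\Gamma$ so that $\dual\delta$ fixes a highest
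weight vector $v$. Then $\varphi(j)$ acts on the line of weight $a$ by a scalar $\varepsilon$. We
first prove the lemma with $\varepsilon$ on the right of (\ref{eq:sign}).

That statement is invariant under simultaneous conjugation of all the data by $W$. We may therefore
assume that $a$ is dominant, and that so is a generic $\tau$-fixed vector $a'\in X_*(T)\otimes\R$ close
to $a$. From $w\theta_0a'=a'$ we get $\theta_0a'=a'$ and $wa'=a'$. Hence $\varphi$ takes values in
$\dual G_1^\Gamma$, where $G_1$ is the standard Levi subgroup centralizing $a'$. It is discrete there,
because $\tau=-1$ on the roots of $G_1$. Consider a discrete series occurring in Langlands'
construction. We can conjugate its elliptic Cartan subgroup to $T$ and its Harish-Chandra parameter to
$\lambda$. The strong real forms so obtained are those that normalize $T$, fix $a'$ and act by $-1$ on
the roots of $G_1$, that is, the elements of $D_\tau(G)$. Two of them give the same standard module
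exactly when they are conjugate by an element normalizing $T$ and fixing $\lambda$, that is, by $T$.
Finally $a$ is central in $G_1$, and $\dual G_1^\Gamma$ acts on $\C v$ by $a$. So
$\gamma(a(-1))=a(\varphi(j))=\varepsilon$.

It remains to compute $\varepsilon$ for arbitrary $a$. For $b=ua^+$ with $u\in W$, put $v_b=\n(u)v$.
This does not depend on $u$, because $\n(s)v=v$ for every simple reflection $s$ fixing $a^+$. We have
$\dual\delta\,v_b=v_{\theta_0b}$, and for simple $\alpha$
\[
\n(s_\alpha)\,v_b=(-1)^{\langle\alpha,s_\alpha b\rangle_+}\,v_{s_\alpha b}.
\]
Indeed, if $s_\alpha u$ is longer than $u$, then $\langle\alpha,s_\alpha b\rangle\le0$ and
$\n(s_\alpha)\n(u)=\n(s_\alpha u)$. Otherwise $\langle\alpha,s_\alpha b\rangle\ge0$ and
$\n(s_\alpha)\n(u)=\alpha(-1)\n(s_\alpha u)$. Apply this along a reduced expression $w=s_1\cdots s_k$.
The roots $s_1\cdots s_{i-1}\alpha_i$ run through $\Delta(w)$, so $\n(w)\dual\delta$ multiplies $v_a$
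by the product in (\ref{eq:sign}).
\end{proof}

\section{Micro-packets}

In this section we express micro-packets through multiplicities in standard modules, and then compare
the micro-packets of $G$ with those of a Levi subgroup. We keep $\lambda$ regular.

An irreducible representation $\pi$ with infinitesimal character $\lambda$ corresponds in \cite{ABV}
to a pair $(S_\pi,\mathcal V_\pi)$. Here $S_\pi\subset X(G,\lambda)$ is the orbit of its Langlands
parameter, and $\mathcal V_\pi$ is an irreducible local system on $S_\pi$, equivariant for the
algebraic universal cover $\dual G^{alg}$. Every such pair occurs exactly once. Let $P(\pi)$ be the
irreducible perverse sheaf defined by the pair. The \textbf{micro-packet} of $\varphi$ is
\[
\Pi^{\mic}_\varphi=\{\pi:\chi^{\mic}_{S_\varphi}(P(\pi))\neq0\}.
\]
For an Arthur parameter $\psi$ one puts $\Pi^{\mathrm{ABV}}_\psi=\Pi^{\mic}_{\varphi_\psi}$, where
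$\varphi_\psi(w)=\psi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$.

For $x\in S_\varphi$ let $M_x$ be the formal sum of the standard modules of $\Pi_\varphi$. It has
finitely many terms for each strong real form, so we may define an invariant function on
$X(G,\lambda)$ by
\[
f_\pi(x)=[M_x:\pi].
\]

\begin{prop}\label{prop:f}
For every orbit $S$ we have $\chi^{\mic}_S(P(\pi))=|m_S(f_\pi)|$.
\end{prop}

\begin{proof}
The Kazhdan--Lusztig--Vogan multiplicity formula (Theorem 15.12 and Corollary 15.13 \cite{ABV}) is
\begin{equation}\label{eq:KLV}
[M(\pi'):\pi]=(-1)^{\dim S_\pi}\sum_i(-1)^i\,
[\,\mathcal H^iP(\pi)|_{S_{\pi'}}:\mathcal V_{\pi'}\,].
\end{equation}
The local systems $\mathcal V_{\pi'}$ have rank one: the stabilizer of $x_\varphi$ is the semidirect
product of a subgroup of $\dual T$ and a unipotent group, and the preimage of $\dual T$ in
$\dual G^{alg}$ is abelian. Summing (\ref{eq:KLV}) over the $\pi'$ in an $L$-packet therefore gives
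$f_\pi=(-1)^{\dim S_\pi}\chi_{P(\pi)}$. We conclude by (\ref{eq:index}), since
$\chi^{\mic}_S(P(\pi))\geq0$.
\end{proof}

Sheaves play no further role.

\subsection{Essentially principal unipotent Arthur parameters}

Let $\psi_0$ be the Arthur parameter which is trivial on $\C^\times$, sends $j$ to $\dual\delta$, and
restricts on $\SL$ to the principal homomorphism defined by the pinning. By Theorem 27.18 \cite{ABV},
the packet $\Pi^{\mathrm{ABV}}_{\psi_0}$ consists of the trivial representations of the strong real
forms of $G$.

A cocycle $\omega\in Z^1(W_\R,Z(\dual G))$ defines a character $\chi_{\omega,\delta}$ of each
$G(\R,\delta)$. Tensoring with these characters carries $\Pi_\varphi$ to $\Pi_{\omega\varphi}$
(Sections 10.2 and 10.3 \cite{Bor}).

\begin{prop}\label{prop:twist}
The micro-packet of $\omega\varphi_{\psi_0}$ consists of the characters $\chi_{\omega,\delta}$, as
$\delta$ runs through the strong real forms.
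\end{prop}

\begin{proof}
Write $\omega(z)=z^\nu\bar z^{\nu'}$, and let $\rho$ be half the sum of $\Delta^+$. As $\nu$ is
central, $P_{\rho+\nu}=P_\rho$. Multiplying $y$ by $\exp(\pi i\nu)\omega(j)$ defines an equivariant
isomorphism $X(G,\rho)\to X(G,\rho+\nu)$ which takes $x_\varphi$ to $x_{\omega\varphi}$. It therefore
takes $f_\pi$ to $f_{\pi\otimes\chi_{\omega,\delta}}$, and Proposition \ref{prop:f} applies.
\end{proof}

\subsection{The Adams--Johnson construction}

We first introduce the Levi subgroups and the packets, following Section 5 \cite{Art}, \cite{Tai} and
\cite{AR}.

Let $Q=LU$ be a standard parabolic subgroup, and $\dual Q=\dual L\,\dual U$ the corresponding subgroup
of $\dual G$. Denote their opposites by $Q^-$ and $\dual Q^-$. Write
$\Delta^+=\Delta^+_L\sqcup\Delta(\fu)$, and accordingly $\rho=\rho_L+\rho_\fu$. Let $w_0$ and $w_L$ be
the longest elements of $W$ and $W_L$, and put $w_1=w_Lw_0$. Then $\Delta(w_1)=\Delta(\fu)$, and
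$\theta_L=w_1\theta_0$ is the unique element of $W\theta_0$ which sends $\Delta^+$ to
$\Delta^+_L\sqcup-\Delta(\fu)$. We assume that
\begin{equation}\label{eq:Q}
\theta_L(\Delta^+_L)=\Delta^+_L,\qquad\text{and hence}\qquad\theta_L(\Delta(\fu))=-\Delta(\fu).
\end{equation}
Thus $\theta_L$ is an involution, and $n_L=\n(w_1)\dual\delta$ exchanges $\dual Q$ and $\dual Q^-$. The
element $n_L$ preserves the pinning of $\dual L$ (Proposition 9.3.5 \cite{Spr}), and
$n_L^2=\n(w_1)\n(w_1^{-1})=e(\rho_\fu)$ (Lemma 2.1.A \cite{LS}).

Let $\dual L^\Gamma=\dual L\rtimes\{1,\dual\delta_L\}$ be the $L$-group in which $\dual\delta_L$ acts
as $n_L$. To a parameter $\varphi_L$ for $\dual L^\Gamma$ with $\varphi_L(j)=l\,\dual\delta_L$ we
attach the parameter $\xi\varphi_L$ for $\dual G^\Gamma$ given by
\[
\xi\varphi_L(z)=(z/|z|)^{2\rho_\fu}\varphi_L(z),\qquad\xi\varphi_L(j)=l\,n_L .
\]
Every parameter with values in $\dual L\cup\dual L\,n_L$ arises in this way. The same formulas apply to
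Arthur parameters. If $\varphi_L$ has infinitesimal character $\lambda_L$, then $\xi\varphi_L$ has
infinitesimal character $\lambda=\lambda_L+\rho_\fu$. We call $\lambda$ \textbf{good} if it is regular
and
\[
\mathrm{Re}\langle\lambda,\alpha^\vee\rangle>0\qquad\text{for all }\alpha\in\Delta(\fu).
\]

The elements of $G^\Gamma-G$ that exchange $Q$ and $Q^-$ form, together with $L$, an extended group
$L^\Gamma$ with $L$-group $\dual L^\Gamma$. We call a strong real form $\delta$ of $L^\Gamma$, or one
of its representations, \textbf{relevant} if $\delta^2\in Z(G)$. Such a $\delta$ is a strong real form
of $G^\Gamma$. Choose a Cartan involution $\theta$ of $G(\R,\delta)$ which preserves $L$, and also $T$
when $\delta$ normalizes $T$. Then $Q$ is $\theta$-stable. Write $K=G^\theta$ and
$\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $\mathscr R$ be cohomological induction from
$\mathfrak q$ in degree $\dim(\fu\cap\mathfrak k)$, normalized so that it shifts infinitesimal
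characters by $\rho_\fu$. When $\lambda$ is good, it has the following properties on modules with
infinitesimal character $\lambda_L$.
\begin{enumerate}
\item[(R1)] It is exact, and takes irreducible modules to non-zero irreducible modules (Theorem 1.2
\cite{V84}; Theorem 8.2 \cite{KV}).
\item[(R2)] It takes $M(\delta,\gamma_L,\lambda_L)$ to $M(\delta,\gamma,\lambda)$, where
$\gamma=\gamma_L\otimes\bigwedge^{\mathrm{top}}(\fu\cap\mathfrak p)$ on $T(\R)\cap K$ (Lemma 8.1.2 and
Theorem 8.2.4 \cite{V81}).
\end{enumerate}
In \cite{AR} the group $\dual L\cup\dual L\,n_L$ is treated as an $E$-group, and the representations of
$L$ are projective. They differ from ours by the character $\rho_\fu$ of a double cover, which we have
absorbed into $\xi$ and $\mathscr R$.

Now let $\psi$ be an Arthur parameter, with $\psi(z)=z^\mu\bar z^{\mu'}$ and
$\mu,\mu'\in\dual{\mathfrak t}$. Let $\dual L$ be the centralizer of $\psi(\C^\times)$. The
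\textbf{Adams--Johnson parameters} are those for which:
\begin{enumerate}
\item[AJ1.] the identity component of $Z(\dual L)^{\psi(j)}$ is central in $\dual G$;
\item[AJ2.] $\psi|_{\SL}$ is principal in $\dual L$;
\item[AJ3.] the infinitesimal character $\lambda=\mu+\rho_L$ of $\varphi_\psi$ is regular.
\end{enumerate}
By AJ1, $\psi(j)$ acts by inversion on the torus $Z(\dual L)/Z(\dual G)$. Hence $\mu+\mu'$ is central,
and $2\langle\mu,\alpha^\vee\rangle=\langle\mu-\mu',\alpha^\vee\rangle$ is an integer which vanishes
exactly for the roots of $L$. We conjugate $\psi$ so that $\mu$ is dominant. Then $\dual L$ is the
Levi factor of a standard parabolic subgroup $\dual Q$, which $\psi(j)$ takes to $\dual Q^-$.
Conjugating further by $\dual L$, we may suppose that $\psi|_{\SL}$ is defined by the pinning of
$\dual L$. As $\psi(j)$ commutes with $\psi(\SL)$, it preserves this pinning. It follows that $\psi(j)$
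acts on $\dual T$ by $\theta_L$, that (\ref{eq:Q}) holds, and that $\psi(j)\in Z(\dual L)\,n_L$. In
other words
\[
\psi=\xi(\omega\psi_0),\qquad\omega\in Z^1(W_\R,Z(\dual L)),
\]
where $\psi_0$ is the parameter of Section 4.1 for the group $L$.

\begin{deftn}
The Adams--Johnson packet of $\psi$ is
$\Pi^{\mathrm{AJ}}_\psi=\{\mathscr R\chi_{\omega,\delta}:\delta\text{ a relevant strong real form of }L^\Gamma\}$.
\end{deftn}

We check the well-known fact that $\lambda$ is good. Modulo $Z(\dual G)$ we have
$e(\mu)\equiv\psi(-1)=\psi(j)^2\equiv n_L^2=e(\rho_\fu)$, so $e(\lambda)\equiv e(\rho)$ is central. The
eigenvalues of $\lambda$ on $\dual\fu$ are thus integers, and they are non-zero by AJ3. On an
irreducible summand of $\dual\fu$ under $\psi(\C^\times\times\SL)$ they are consecutive, and their
mean is the eigenvalue of $\mu$, which is positive. So they are all positive.

We return to an arbitrary $Q$ satisfying (\ref{eq:Q}) and an arbitrary good $\lambda$. Goodness gives
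\[
P_\lambda=P^L_{\lambda_L}\ltimes\dual U^{e(\lambda)}\subset\dual Q ,
\]
where $P^L_{\lambda_L}$ is the analogue of $P_\lambda$ in $\dual L$, and $\dual U^{e(\lambda)}$ is the
centralizer of $e(\lambda)$ in $\dual U$. Since
$(\exp(\pi i\rho_\fu)\,l\,n_L)^2=e(\rho_\fu)(l\,\dual\delta_L)^2$ for $l\in\dual L$, we obtain an
$\dual L$-equivariant immersion
\[
\iota:X(L,\lambda_L)\longrightarrow X(G,\lambda),\qquad
(l\,\dual\delta_L,\,gP^L_{\lambda_L})\longmapsto(\exp(\pi i\rho_\fu)\,l\,n_L,\ gP_\lambda).
\]
It takes $x_{\varphi_L}$ to $x_{\xi\varphi_L}$.

\begin{lem}\label{lem:fibre}
Let $p$ be the equivariant morphism which sends $(y,gP_\lambda)\in X(G,\lambda)$ to the pair of
parabolic subgroups $(\mathrm{Ad}(g)\dual Q,\ \mathrm{Ad}(yg)\dual Q)$. The image of $\iota$ is the
fibre of $p$ over $(\dual Q,\dual Q^-)$. Consequently $Y=\dual G\cdot\iota(X(L,\lambda_L))$ is open,
and its $\dual G$-orbits correspond bijectively to the $\dual L$-orbits in $X(L,\lambda_L)$.
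\end{lem}

\begin{proof}
The image lies in the fibre because $n_L$ takes $\dual Q$ to $\dual Q^-$. Conversely, let
$(y,gP_\lambda)$ be in the fibre. Then $g=lu$ with $l\in\dual L$ and $u\in\dual U$, and $y$ takes
$\dual Q$ to $\dual Q^-$. Since $y^2=g\,e(\lambda)g^{-1}$ lies in $\dual Q$, the element $y$ exchanges
these two groups, so $y\in\dual L\,n_L$. Therefore $y^2\in\dual L$, and
\[
u\,e(\lambda)u^{-1}\in\dual L\cap e(\lambda)\dual U=\{e(\lambda)\}.
\]
Thus $u\in P_\lambda$, and our point is $(y,lP_\lambda)$, which lies in the image of $\iota$. For the
last assertion, note that $p$ takes values in $\dual G/\dual Q\times\dual G/\dual Q^-$, where
$(\dual Q,\dual Q^-)$ has open orbit and stabilizer $\dual L$.
\end{proof}

\begin{lem}\label{lem:standard}
Let $\varphi_L$ have infinitesimal character $\lambda_L$. Then $\mathscr R$ maps the relevant standard
modules of $\Pi_{\varphi_L}$ bijectively onto the standard modules of $\Pi_{\xi\varphi_L}$.
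\end{lem}

\begin{proof}
Put $\varphi_L$ in the form (\ref{eq:phi}), with $\varphi_L(j)=t\,\n(w)\dual\delta_L$ and $w\in W_L$.
We have $\Delta(ww_1)=\Delta(w)\sqcup\Delta(\fu)$. So lengths add, and
$\xi\varphi_L(j)=t\,\n(ww_1)\dual\delta$. The two parameters have the same involution $\tau=w\theta_L$.
It sends $\Delta(\fu)$ to $-\Delta(\fu)$, so $D_\tau(G)$ is the set of relevant elements of
$D_\tau(L)$. By Lemma \ref{lem:packet}, both sets of standard modules are therefore indexed by the
$T$-conjugacy classes in $D_\tau(G)$, and the characters attached to $\delta$ satisfy
\[
\gamma(a(-1))=\gamma_L(a(-1))\prod_{\alpha\in\Delta(\fu)}(-1)^{\langle\alpha,a\rangle_+},
\qquad a\in X_*(T)^\tau .
\]
By (R2), it remains to see that this product is the determinant of $a(-1)\in T(\R)\cap K$ on
$\fu\cap\mathfrak p$. The Cartan involution acts as $-\tau$, so it permutes $\Delta(\fu)$ and
$\langle\theta\alpha,a\rangle=-\langle\alpha,a\rangle$. A root fixed by $\theta$ contributes $1$ to
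both quantities. A pair $\{\alpha,\theta\alpha\}$ of distinct roots contributes
$(-1)^{\langle\alpha,a\rangle}$ to the product. It also contributes one line to $\fu\cap\mathfrak p$,
on which $a(-1)$ acts by this same sign.
\end{proof}

\begin{theo}\label{theo:mic}
Let $\varphi=\xi\varphi_L$ be a Langlands parameter with good infinitesimal character. Then
$\mathscr R$ is a bijection
\[
\{\pi_L\in\Pi^{\mic}_{\varphi_L}:\pi_L\text{ relevant}\}\longrightarrow\Pi^{\mic}_\varphi ,
\]
and $\chi^{\mic}_{S_\varphi}(P(\mathscr R\pi_L))=\chi^{\mic}_{S_{\varphi_L}}(P(\pi_L))$.
\end{theo}

\begin{proof}
By Lemmas \ref{lem:fibre} and \ref{lem:standard}, $\mathscr R$ takes distinct relevant standard
modules with infinitesimal character $\lambda_L$ to distinct standard modules. It is thus injective on
the Grothendieck group that they span. By (R1), it takes distinct irreducible modules to distinct
irreducible modules. By Lemma \ref{lem:standard}, $M_{\iota(x)}$ is the image under $\mathscr R$ of the
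relevant part of $M_x$. Hence, for irreducible $\pi$ with infinitesimal character $\lambda$,
\[
f_\pi\circ\iota=
\begin{cases}
f_{\pi_L}&\text{if }\pi=\mathscr R\pi_L\text{ with }\pi_L\text{ relevant and irreducible},\\
0&\text{if there is no such }\pi_L .
\end{cases}
\]
Apply Lemma \ref{lem:slice} to the map $p$ of Lemma \ref{lem:fibre}, with $Z$ the complement of the
open set $Y$. We get $m_{S_\varphi}(f_\pi)=m_{S_{\varphi_L}}(f_\pi\circ\iota)$, and Proposition
\ref{prop:f} completes the proof.
\end{proof}

\begin{cor}\label{cor:AJ}
If $\psi$ satisfies \textup{AJ1}, \textup{AJ2} and \textup{AJ3}, then
$\Pi^{\mathrm{ABV}}_\psi=\Pi^{\mathrm{AJ}}_\psi$.
\end{cor}

\begin{proof}
We have seen that $\varphi_\psi=\xi(\omega\varphi_{\psi_0})$ has good infinitesimal character. Combine
Theorem \ref{theo:mic} with Proposition \ref{prop:twist} for the group $L$.
\end{proof}

We end with a comment on the positivity of $\lambda$ on $\Delta(\fu)$. In \cite{AR} dominance is
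announced in the abstract and assumed in the proofs, although the statement corresponding to Theorem
\ref{theo:mic} mentions only regularity. It cannot be omitted. Take the inner class of $U(3)$ and
$L=\mathrm{GL}(2)\times\mathrm{GL}(1)$. The parameter of the trivial representation of $U(2,1)$ is
conjugate to a parameter $\xi\varphi_L$ with $\lambda=(1,-1,0)$. Its micro-packet contains the trivial
representation of $U(3)$. But for this compact form $\mathscr R$ vanishes at $\lambda_L$, by the
Borel--Weil--Bott theorem.

\begin{thebibliography}{AIMV}

\bibitem[ABV]{ABV} J. Adams, D. Barbasch and D. Vogan, \emph{The Langlands classification and
irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

\bibitem[AIMV]{AIMV} J. Adams, A. Ionov, L. Mason-Brown and D. Vogan, The unitarity of Arthur packets
for real reductive groups, arXiv:2606.01609.

\bibitem[AJ]{AJ} J. Adams and J. Johnson, Endoscopic groups and packets of non-tempered
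representations, \emph{Compositio Math.} 64 (1987), 271--309.

\bibitem[AV]{AV} J. Adams and D. Vogan, Contragredient representations and characterizing the local
Langlands correspondence, \emph{Amer. J. Math.} 138 (2016), 657--682.

\bibitem[AR]{AR} N. Arancibia Robert, Characteristic cycles, micro local packets and packets with
cohomology, \emph{Trans. Amer. Math. Soc.} 375 (2022), 997--1049; arXiv:1906.09214.

\bibitem[Art]{Art} J. Arthur, Unipotent automorphic representations: conjectures, \emph{Ast\'erisque}
171--172 (1989), 13--71.

\bibitem[BST]{BST} L. Barchini, P. Somberg and P. Trapa, Reducible characteristic cycles of
Harish-Chandra modules for $\mathrm U(p,q)$ and the Kashiwara--Saito singularity, arXiv:1801.03465.

\bibitem[Bor]{Bor} A. Borel, Automorphic $L$-functions, \emph{Proc. Sympos. Pure Math.} 33, Part 2,
Amer. Math. Soc., 1979, 27--61.

\bibitem[BDK]{BDK} J.-L. Brylinski, A. Dubson and M. Kashiwara, Formule de l'indice pour les modules
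holonomes et obstruction d'Euler locale, \emph{C. R. Acad. Sci. Paris} 293 (1981), 573--576.

\bibitem[CO]{CO} D. Ciubotaru and E. Okada, Microlocal Arthur packets as a quasi-canonical basis of
stable distributions, arXiv:2610.16931.

\bibitem[KV]{KV} A. Knapp and D. Vogan, \emph{Cohomological induction and unitary representations},
Princeton University Press, 1995.

\bibitem[Lan]{Lan} R. Langlands, On the classification of irreducible representations of real
algebraic groups, \emph{Math. Surveys Monogr.} 31, Amer. Math. Soc., 1989, 101--170.

\bibitem[LS]{LS} R. Langlands and D. Shelstad, On the definition of transfer factors, \emph{Math. Ann.}
278 (1987), 219--271.

\bibitem[Mac]{Mac} R. MacPherson, Chern classes for singular algebraic varieties, \emph{Ann. of Math.}
100 (1974), 423--432.

\bibitem[Spr]{Spr} T. Springer, \emph{Linear algebraic groups}, second edition, Birkh\"auser, 1998.

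\bibitem[Ta]{Tai} O. Ta\"ibi, Dimensions of spaces of level one automorphic forms for split classical
groups using the trace formula, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 269--344.

\bibitem[V81]{V81} D. Vogan, \emph{Representations of real reductive Lie groups}, Progr. Math. 15,
Birkh\"auser, 1981.

\bibitem[V84]{V84} D. Vogan, Unitarizability of certain series of representations, \emph{Ann. of Math.}
120 (1984), 141--187.

\bibitem[Ya]{Yang} J. Yang, The Arthur-packet support equality for real reductive groups,
arXiv:2609.19197.

\end{thebibliography}
\end{document}
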